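\documentclass[twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\edd}{\epsilon_{\text{dd}}}
\newcommand{\uh}{\hat{\mathbf u}}
\newcommand{\kh}{\hat{\mathbf k}}

\begin{document}

\title{Testing quantum gravity in a moving laboratory:\\ dipolar Bose gases and orbiting gyroscopes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The generalized uncertainty principle used for Bose gases singles out one inertial frame, and every laboratory moves through it. We show that the leading effect is then an anisotropic atomic mass, which can exceed the rest-frame corrections by eight orders of magnitude or more. For a dilute dipolar gas we obtain the resulting condensed fraction, equation of state and superfluid fraction in closed form. The anisotropy also exerts a torque on any body with an anisotropic momentum distribution. If the preferred frame is that of the cosmic microwave background, the published drift rates of the Gravity Probe B gyroscopes give $|\alpha_0|<2.5\times10^{4}$ and $|\beta_0|<1.8\times10^{24}$. These limits are ten and fourteen orders of magnitude below the best earlier ones for atoms. Data on ultracold rubidium give weaker limits that hold for every inertial frame.
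\end{abstract}

\maketitle

\section{Introduction}

Many attempts to combine quantum mechanics with general relativity suggest a smallest resolvable length. At low energy this idea is often modeled by a generalized uncertainty principle (GUP) \cite{Kempf,DV}. The linear and quadratic GUP (LQGUP) \cite{Ali,Ali2} has two dimensionless parameters, $\alpha_0$ and $\beta_0$, which are of order one if the deformation sets in at the Planck scale. Bounding them is one of the few laboratory tests of quantum gravity (QG).

Cold atoms are attractive for this purpose because they are so well controlled. GUP corrections have been calculated for ideal \cite{Das} and weakly interacting \cite{Boudj} Bose gases. Tahar Taiba and Boudjem\^aa \cite{TB} added the dipole-dipole interaction (DDI) and quoted $\alpha_0\simeq2.6\times10^{22}$ and $\beta_0\simeq6.7\times10^{44}$. Their recent study of quadrupolar gases projects a weaker limit on $\beta_0$ \cite{TB2}. The best bounds we know for the same hypothesis, that each atom carries the deformation, are $\alpha_0<2.4\times10^{14}$ and $\beta_0\lesssim10^{39}$, obtained by Gao and Zhan from photon recoil \cite{Gao}. For electrons, hydrogen spectroscopy gives $\alpha_0<10^{10}$ \cite{Ali2} and $\beta_0<10^{30}$ \cite{Gomes}. Much smaller numbers result if a whole mechanical resonator is treated as one particle \cite{Bushev}. That is a different hypothesis, and the review \cite{Bosso}, after correcting for it, ranks $10^{30}$ as the strongest limit on $\beta_0$.

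The calculations for gases and atoms just cited take the laboratory to be at rest. However, the GUP Hamiltonian is not Galilean invariant \cite{Bosso,Bosso2}. It can hold in only one inertial frame, and the rotating, orbiting Earth cannot remain at rest in that frame. The Earth's motion has been used to amplify other QG effects \cite{Sudarsky,Myers}. Nordtvedt \cite{Nordtvedt} showed that a preferred frame makes a spinning body precess, and related arguments have been applied to pulsars \cite{Altschul}. We borrow both ideas.

Our aim is to work out what this motion does to matter that has an axis. In a dipolar condensate the axis is set by the dipoles, and we find that its thermodynamics depends on their direction relative to the motion. In a gyroscope the axis is the spin, which drifts. Comparing this drift with Gravity Probe B (GP-B) \cite{GPB} gives our main result,
\begin{equation}\label{main}
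|\alpha_0|<2.5\times10^{4},\qquad |\beta_0|<1.8\times10^{24},
\end{equation}
when the preferred frame is that of the cosmic microwave background (CMB). GP-B has been used to bound Lorentz violation in the gravitational field \cite{Bailey}, but to our knowledge not the GUP.

Section~\ref{Mod} derives the Hamiltonian in a moving frame and the torque. Section~\ref{Hom} treats the homogeneous dipolar gas. Section~\ref{Exp} confronts the theory with published measurements, and Sec.~\ref{concl} concludes.

\section{Theory of dipolar Bose gases in a moving frame}\label{Mod}

We consider atoms of masses $m_a$, with canonical positions and momenta, described in an inertial frame $\Sigma$ by
\begin{equation}\label{ham}
H=\sum_a\big[{\cal E}_a(\mathbf p_a)+U_a(\mathbf x_a,t)\big]+V .
\end{equation}
The $U_a$ are external potentials, and $V$ depends on relative positions. For a dipolar gas $V$ is the sum of the contact interaction and the DDI, but nothing in this section relies on its form. The kinetic energy is that of Ref.~\cite{TB},
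\begin{equation}\label{kin}
{\cal E}(\mathbf p)=\frac{p^2}{2m}\big(1-2\alpha p+5\beta p^2\big),
\end{equation}
where $\alpha=\alpha_0/(M_pc)$, $\beta=\beta_0/(M_pc)^2$ and $M_pc=6.525$~kg\,m/s. The algebra of Ref.~\cite{Ali} has $\beta=\alpha^2$. For $\alpha=0$ one gets the quadratic GUP, whose parameter in Refs.~\cite{DV,Gao} is $5\beta/2$. Since the variables are canonical, the density of states follows from Eq.~(\ref{kin}) and is not a further input. We assume $|\alpha|p\ll1$ and $|\beta|p^2\ll1$, as the expansion (\ref{kin}) requires.

Take a nonrotating frame whose origin $\mathbf R(t)$ moves through $\Sigma$ with velocity $\mathbf u=u\uh$. Define $\mathbf q_a$ by $\nabla{\cal E}_a(\mathbf q_a)=\mathbf u$, so that $\mathbf q_a\simeq m_a\mathbf u$. We substitute
\begin{equation}
\Psi_\Sigma=e^{i\sum_a\mathbf q_a\cdot\mathbf r_a/\hbar}\,\Psi(\{\mathbf r_a\},t),\qquad \mathbf r_a=\mathbf x_a-\mathbf R,
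\end{equation}
into the Schr\"odinger equation. Up to a function of time, $\Psi$ evolves under
\begin{equation}\label{hamu}
H_{\mathbf u}=\sum_a\big[{\cal E}_a(\mathbf q_a+\mathbf k_a)-\mathbf u\cdot\mathbf k_a+\dot{\mathbf q}_a\cdot\mathbf r_a+U_a\big]+V,
\end{equation}
where $\mathbf k_a$ is the momentum conjugate to $\mathbf r_a$. The term $\dot{\mathbf q}_a\cdot\mathbf r_a$ is the inertial force.

By the choice of $\mathbf q$, the term linear in $\mathbf k$ cancels:
\begin{equation}\label{taylor}
{\cal E}(\mathbf q+\mathbf k)-\mathbf u\cdot\mathbf k={\cal E}(\mathbf q)+\tfrac12\mathbf k\cdot W\mathbf k+{\cal R}.
\end{equation}
The Hessians of $p^3$ and $p^4$ are $3p(1+\hat{\mathbf p}\hat{\mathbf p})$ and $4p^2(1+2\hat{\mathbf p}\hat{\mathbf p})$. The inverse mass tensor is therefore
\begin{equation}\label{W}
mW=1-3\alpha q\,(1+\uh\uh)+10\beta q^2(1+2\uh\uh).
\end{equation}
The third derivative of $p^3$ along a unit vector is $3z(3-z^2)$, where $z$ is the cosine of its angle with $\mathbf p$. Its modulus is at most 6. Expanding $p^4$ directly, we obtain
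\begin{equation}\label{rem}
|{\cal R}|\le\frac{|\alpha|}{m}k^3+\frac{5|\beta|}{2m}\big(4qk^3+k^4\big).
\end{equation}

At $u=0$ the remainder ${\cal R}$ is the whole GUP effect, and this is the case studied in Ref.~\cite{TB}. For $k\ll mu$ it is smaller than the correction in $W$ by a factor of order $k/mu$. The erbium condensate of Ref.~\cite{TB} has a sound velocity of 3~mm/s, while the Sun moves through the CMB at 370~km/s. The motion thus enhances the linear correction by about $10^{8}$ and the quadratic one by about $10^{16}$.

Dropping ${\cal R}$, the kinetic energy becomes
\begin{equation}\label{Ek}
E_{\mathbf k}=\frac{k^2}{2m_\perp}\big[1+\kappa(\kh\cdot\uh)^2\big].
\end{equation}
We write $m_*=m_\perp(1+\kappa)^{-1/3}$ for the geometric mean of the three principal masses. To first order in the deformation,
\begin{align}
\kappa&=-3\alpha mu+20\beta m^2u^2,\label{kappa}\\
m_*/m&=1+4\alpha mu-\tfrac{50}{3}\beta m^2u^2.\label{mstar}
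\end{align}

The velocity $\dot{\mathbf r}_a=W_a\mathbf k_a$ is no longer parallel to $\mathbf k_a$. The angular momentum $\mathbf S=\sum_a\mathbf r_a\times\mathbf k_a$ therefore obeys
\begin{equation}\label{torque}
\dot{\mathbf S}=\boldsymbol\tau_0+\sum_a\frac{\kappa_a}{m_a}\,(\uh\cdot\mathbf k_a)\;\uh\times\mathbf k_a ,
\end{equation}
where $\boldsymbol\tau_0$ is the torque of the forces. The second term is $\sum_a\dot{\mathbf r}_a\times\mathbf k_a$. It contains only commuting operators and holds for any interaction and any state. It is an analog of the torque sought by Trouton and Noble \cite{TN}, and it vanishes for an isotropic momentum distribution.

\section{Homogeneous dipolar Bose gases under the GUP}\label{Hom}

We now take one species at density $n$ and temperature $T$, with $k_B=1$. The Fourier transform of the interaction is
\begin{equation}
V(\kh)=g\,w(\kh),\qquad w=1+2\edd P_2(\cos\theta).
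\end{equation}
Here $P_2(z)=(3z^2-1)/2$, $\theta$ is the angle between $\mathbf k$ and the dipoles, and $0\le\edd<1$. The angle between the dipoles and $\uh$ is called $\psi$. It changes over a sidereal day, slowly enough for the gas to stay in equilibrium.

The constant $g$ is the low-energy coupling of the deformed two-body problem. Its own dependence on $\mathbf u$ involves short-range physics, so we treat it as a measured quantity. All results below are at fixed $g$ and $n$.

\subsection{Excitation energy}

Since $E_{\mathbf k}=E_{-\mathbf k}$, the usual Bogoliubov transformation applies and gives
\begin{equation}
\varepsilon_{\mathbf k}=\sqrt{E_{\mathbf k}\big[E_{\mathbf k}+2nV(\kh)\big]}.
\end{equation}
The stability threshold stays at $\edd=1$. The sound velocity is given by
\begin{equation}
c_s^2(\kh)=\frac{gn}{m_\perp}\,w(\kh)\big[1+\kappa(\kh\cdot\uh)^2\big].
\end{equation}
In the plane perpendicular to the dipoles $w$ is constant. There $c_s\propto1+\frac12\kappa\sin^2\!\psi\cos^2\!\phi$, where $\phi$ is measured from the projection of $\uh$. This anisotropy is independent of $g$ and absent without the GUP.

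The thermodynamic quantities have the form
\begin{equation}
O=\int\frac{d^3k}{(2\pi\hbar)^3}\,F\big(E_{\mathbf k},nV(\kh)\big).
\end{equation}
Let $O_0(x)$ be the same quantity for a nondipolar gas with isotropic mass $m_*$ and $gn=x$. Along a fixed direction, Eq.~(\ref{Ek}) is a parabola with mass $m_\perp/[1+\kappa(\kh\cdot\uh)^2]$. Changing the radial variable to $E_{\mathbf k}$ gives
\begin{align}
O&=\int\frac{d\Omega}{4\pi}\,J(\kh)\,O_0\big(gn\,w(\kh)\big),\label{master}\\
J&=\frac{(1+\kappa)^{1/2}}{[1+\kappa(\kh\cdot\uh)^2]^{3/2}}=1-\kappa P_2(\kh\cdot\uh)+O(\kappa^2).
\end{align}
Equation~(\ref{master}) holds at any temperature at which Bogoliubov theory applies.

If $O_0\propto x^{j/2}$, the angular integral is ${\cal K}_j=\int(d\Omega/4\pi)Jw^{j/2}$. At $\kappa=0$ it is the familiar dipolar function \cite{Lima}
\begin{equation}
{\cal Q}_j=\int_0^1dz\,\big[1+2\edd P_2(z)\big]^{j/2}.
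\end{equation}
By the addition theorem, averaging $P_2(\kh\cdot\uh)$ around the dipole axis gives $P_2(\cos\psi)P_2(\cos\theta)$. Since $P_2(\cos\theta)=(w-1)/2\edd$, we find to first order in $\kappa$
\begin{equation}\label{Kj}
{\cal K}_j={\cal Q}_j\big[1-\kappa\,r_jP_2(\cos\psi)\big],\quad
r_j=\frac{{\cal Q}_{j+2}-{\cal Q}_j}{2\edd{\cal Q}_j}.
\end{equation}
For weak DDI, $r_j\simeq j\edd/5$. The dependence on orientation is thus a dipolar effect.

Integration by parts gives
\begin{equation}
(j+1){\cal Q}_j=(1+2\edd)^{j/2}+j(1-\edd){\cal Q}_{j-2},
\end{equation}
and ${\cal Q}_{-1}=(3\edd)^{-1/2}\,\mathrm{arsinh}\sqrt{3\edd/(1-\edd)}$. These relations determine the entries of Table~\ref{tab:r}.

\begin{table}[b]
\begin{tabular}{lcccccc}
\hline\hline
 & $\edd$ & $r_5$ & $r_3$ & $r_{-1}$ & $r_{-3}$ & $r_{-5}$\\
\hline
${}^{52}$Cr & 0.16 & 0.165 & 0.097 & $-0.030$ & $-0.087$ & $-0.138$\\
${}^{168}$Er & 0.38 & 0.370 & 0.229 & $-0.070$ & $-0.188$ & $-0.275$\\
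\hline\hline
\end{tabular}
\caption{Orientation coefficients of Eq.~(\ref{Kj}) for the two gases considered in Ref.~\cite{TB}.}
\label{tab:r}
\end{table}

\subsection{Condensed fraction and transition temperature}

The noncondensed density is
\begin{equation}
\tilde n=\frac12\int\frac{d^3k}{(2\pi\hbar)^3}\Big[\frac{E_{\mathbf k}+nV}{\varepsilon_{\mathbf k}}\coth\frac{\varepsilon_{\mathbf k}}{2T}-1\Big].
\end{equation}
For a nondipolar gas at $T\ll x$, its quantum and thermal parts are $(m_*x)^{3/2}/3\pi^2\hbar^3$ and $m_*^{3/2}T^2/12\hbar^3x^{1/2}$ \cite{PS}. With $c_0=\sqrt{gn/m_*}$, Eq.~(\ref{master}) yields
\begin{equation}\label{nc}
\frac{n_c}{n}=1-\frac{(m_*c_0)^3}{3\pi^2\hbar^3n}\,{\cal K}_3-\frac{m_*T^2}{12\hbar^3c_0n}\,{\cal K}_{-1}.
\end{equation}
The quantum and thermal depletions are modulated with opposite signs as the Earth turns.

Because $\int Jd\Omega=4\pi$, the ideal-gas transition temperature is $T_c^0=(2\pi\hbar^2/m_*)[n/\zeta(3/2)]^{2/3}$. It does not depend on $\psi$, and its shift is
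\begin{equation}
\delta T_c^0/T_c^0=-4\alpha mu+\tfrac{50}{3}\beta m^2u^2 .
\end{equation}

\subsection{Equation of state}

The fluctuation part of the free energy density is
\begin{align}
{\cal F}=\int\frac{d^3k}{(2\pi\hbar)^3}\Big[&\frac12\Big(\varepsilon_{\mathbf k}-E_{\mathbf k}-nV+\frac{n^2V^2}{2E_{\mathbf k}}\Big)\nonumber\\
&+T\ln\big(1-e^{-\varepsilon_{\mathbf k}/T}\big)\Big],
\end{align}
where the term in $V^2$ renormalizes the coupling \cite{Lima}. Inserting the Lee-Huang-Yang (LHY) and phonon results \cite{PS} into Eq.~(\ref{master}) gives, for $T\ll gn(1-\edd)$,
\begin{equation}\label{eos}
{\cal F}=\frac{8m_*^{3/2}(gn)^{5/2}}{15\pi^2\hbar^3}\,{\cal K}_5-\frac{\pi^2T^4}{90\hbar^3c_0^3}\,{\cal K}_{-3}.
\end{equation}
At $T=0$ the correction to the chemical potential is
\begin{equation}
\mu_{\text{LHY}}=\frac{4g(m_*c_0)^3}{3\pi^2\hbar^3}\,{\cal Q}_5\big[1-\kappa r_5P_2(\cos\psi)\big].
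\end{equation}
The dependence of ${\cal F}$ on $\psi$ means that even a gas at rest in the laboratory feels the torque (\ref{torque}). The DDI has made its momentum distribution anisotropic.

\subsection{Superfluidity}

A phase twist $\mathbf k\to\mathbf k+\mathbf Q$ adds $\mathbf Q\cdot W\mathbf P+\frac12N\mathbf Q\cdot W\mathbf Q$ to the Hamiltonian of $N$ atoms. Here $\mathbf P$ is the conserved momentum of the excitations. In a volume ${\cal V}$, the curvature of the free energy density with respect to $\mathbf Q$ is $nW-W\langle\mathbf P\mathbf P\rangle W/T{\cal V}$. We define the superfluid density tensor by multiplying this by $W^{-1/2}$ on both sides:
\begin{equation}
\frac{n_s^{ij}}{n}=\delta_{ij}-\frac{1}{2nT}\int\frac{d^3k}{(2\pi\hbar)^3}\,\frac{E_{\mathbf k}\,e_ie_j}{\sinh^2(\varepsilon_{\mathbf k}/2T)},
\end{equation}
where $\mathbf e$ is the unit vector along $W^{1/2}\mathbf k$. In the phonon regime we use $\int_0^\infty x^4dx/[4\sinh^2(x/2)]=4\pi^4/15$ and find
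\begin{equation}
\frac{n_s^{ij}}{n}=\delta_{ij}-\frac{2\pi^2T^4}{15\,nm_*\hbar^3c_0^5}\int\frac{d\Omega}{4\pi}\,\frac{J\,e_ie_j}{w^{5/2}} .
\end{equation}
For $\kappa=0$ this is the known dipolar result \cite{Ghabour}. The mean over the three axes is
\begin{equation}
\frac{\bar n_s}{n}=1-\frac{2\pi^2T^4}{45\,nm_*\hbar^3c_0^5}\,{\cal K}_{-5}.
\end{equation}

\section{Experimental tests of quantum gravity}\label{Exp}

All the corrections above are fixed by the tensor $W$, so any measurement of $W$ for atoms constrains them. We use two published experiments. Limits are at 95\% confidence, for one parameter at a time. If $\beta=\alpha^2$, the quadratic term is negligible and the limit on $\alpha_0$ applies.

\subsection{Orbiting gyroscopes}

Consider a freely falling sphere of homogeneous, isotropic glass. It has moment of inertia $I$ and spins at $\omega=2\pi f$ about the unit vector $\mathbf s$. In the frame of its center,
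\begin{equation}
\mathbf k_a=m_a\mathbf v_a+\mathbf k_a',\qquad \mathbf v_a=\omega\,\mathbf s\times\mathbf r_a,
\end{equation}
where $\mathbf k'_a$ describes vibration. The vibration has zero mean and is isotropic, so it drops out of Eq.~(\ref{torque}). The rotation gives
\begin{equation}
\sum_a\kappa_am_a\mathbf v_a\mathbf v_a=\tfrac12\bar\kappa I\omega^2(1-\mathbf s\mathbf s),
\end{equation}
where a bar denotes the mass-weighted mean over atoms. With $\mathbf S=I\omega\mathbf s$, the spin axis acquires the extra drift
\begin{equation}\label{prec}
\dot{\mathbf s}=-\pi f\,\bar\kappa\;(\uh\cdot\mathbf s)\;\uh\times\mathbf s .
\end{equation}
This has the form of Nordtvedt's precession \cite{Nordtvedt}, but its origin is inertial and it needs no self-gravity.

The GP-B rotors are spheres of fused quartz. For SiO$_2$, $\bar m=21.65$~u and $\overline{m^2}=505$~u$^2$, so that
\begin{equation}\label{kbar}
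\bar\kappa=-1.653\times10^{-23}\alpha_0u+6.54\times10^{-46}\beta_0u^2,
\end{equation}
with $u$ in km/s. The niobium coating carries less than $10^{-3}$ of the mass and would only increase these coefficients.

Three effects were left out of Eq.~(\ref{prec}).

(i) \emph{The remainder ${\cal R}$.} Because $\nabla{\cal E}(\mathbf p)\times\mathbf p=0$, the exact kinetic torque on one atom is $\mathbf q\times\nabla{\cal E}(\mathbf q+\mathbf k)-\mathbf u\times\mathbf k$. Averaging over $\mathbf k'$ replaces ${\cal E}$ by a smoothed function that is still isotropic. This changes $\kappa$ by a fraction of order $\langle k'^2\rangle/q^2\lesssim10^{-5}$. Terms odd in $\mathbf v_a$ cancel between opposite sides of the rotor.

(ii) \emph{Weight and inertial force.} Their sum differs slightly between silicon and oxygen. It gives no torque, because the two species have the same centroid.

(iii) \emph{Centrifugal strain.} It makes the zero-point motion slightly anisotropic. The relative contribution is of order $K_0/Y\sim1\%$, where $K_0\approx5\times10^{8}$~J/m$^3$ is the zero-point kinetic energy density and $Y\approx7\times10^{10}$~Pa is Young's modulus.

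The isotropy of the unstrained glass is an assumption. A frozen-in anisotropy of a few parts in $10^5$ of $K_0$ would add a comparable torque. It could hide the effect only through an accidental cancellation in each rotor.

GP-B measured the north-south (NS) and west-east (WE) drifts of four gyroscopes pointing at the star IM Pegasi. Table~\ref{tab:gpb} lists the measured rates minus the prediction of general relativity. Two rotors spun in each sense, and Eq.~(\ref{prec}) moves their axes in opposite directions. We therefore fit the individual rates, not their published average.

\begin{table}[t]
\begin{tabular}{cccc}
\hline\hline
Gyroscope & $f$ (Hz) & $\Delta_{\rm NS}$ (mas/yr) & $\Delta_{\rm WE}$ (mas/yr)\\
\hline
1 & 79.4 & $17.5\pm31.7$ & $-2.1\pm24.6$\\
2 & 61.8 & $-100.9\pm64.1$ & $23.1\pm29.7$\\
3 & 82.1 & $-4.4\pm43.2$ & $14.2\pm12.1$\\
4 & 64.9 & $17.4\pm33.2$ & $-10.1\pm11.4$\\
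\hline\hline
\end{tabular}
\caption{Spin frequencies \cite{Ni} and residual drift rates with $1\sigma$ errors. The residuals are the rates in Table II of Ref.~\cite{GPB} minus the predictions $-6606.1$ (NS) and $-39.2$ (WE) mas/yr.}
\label{tab:gpb}
\end{table}

For each direction the model is $\Delta_i=\sigma_if_iX$, where $\sigma_i=\pm1$ is the sense of spin. We treat the errors $e_i$ as independent. This is slightly conservative, since combining them in this way gives 19.3 and 7.6~mas/yr, while the published total errors are 18.3 and 7.2~mas/yr. Weighted least squares gives
\begin{equation}
X=\frac{\sum_i\sigma_if_i\Delta_i/e_i^2}{\sum_if_i^2/e_i^2},\qquad
\delta X=\Big(\sum_i\frac{f_i^2}{e_i^2}\Big)^{-1/2}.
\end{equation}
We evaluate all three ways of splitting the rotors into two pairs and keep the worst. In units of mas\,yr$^{-1}$Hz$^{-1}=1.536\times10^{-16}$~rad,
\begin{align}
|X_{\rm WE}|&=0.017,\ 0.119,\ 0.160, & \delta X_{\rm WE}&=0.104,\nonumber\\
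|X_{\rm NS}|&=0.066,\ 0.115,\ 0.281, & \delta X_{\rm NS}&=0.262.\nonumber
\end{align}
None differs significantly from zero. Adding $1.96\,\delta X$ to the largest value gives $|X_{\rm WE}|<0.364$ and $|X_{\rm NS}|<0.795$.

Let $u_s$, $u_N$ and $u_E$ be the components of $\mathbf u$ toward the star, to its north and to its east. As in Ref.~\cite{Bailey}, we read each published rate as a time average $\langle\cdots\rangle$ of the true rate, and we do not refit the telemetry. Equation~(\ref{prec}) then gives, for any $\Sigma$,
\begin{align}
\big|\langle\bar\kappa\,u_su_N/u^2\rangle\big|&<1.8\times10^{-17},\label{boundN}\\
\big|\langle\bar\kappa\,u_su_E/u^2\rangle\big|&<3.9\times10^{-17}.\label{boundE}
\end{align}

The star lies at right ascension $343.26^\circ$ and declination $16.84^\circ$. The Sun moves through the CMB at 369.8~km/s toward $(167.94^\circ,-6.94^\circ)$ \cite{Planck}. Its velocity components are thus
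\begin{equation}
(u_s,u_N,u_E)_\odot=(-363.1,\ 63.2,\ -30.0)\ \text{km/s}.
\end{equation}
The ecliptic pole has components $(0.375,0.845,-0.381)$. The Earth's orbital speed is at most 30.3~km/s, so it changes the three components by at most 28.1, 16.2 and 28.0~km/s. The satellite's own velocity, 7.5~km/s, averages out of $u_su_N$ over each orbit. It affects $u_su_N/u$ only at the $10^{-3}$ level.

The annual part of the signal resembles a misalignment torque that the GP-B analysis fits out. We therefore make no use of it and subtract its full amplitude. At all times of the year, $u_su_N$ keeps its sign and
\begin{equation}
|u_su_N|\ge1.57\times10^{4}\ \text{km}^2/\text{s}^2,\quad |u_su_N|/u\ge45\ \text{km/s}.
\end{equation}
Inserting these values and Eq.~(\ref{kbar}) into Eq.~(\ref{boundN}) gives Eq.~(\ref{main}).

The rest frame of the Galaxy gives a similar result. For a solar velocity of 230~km/s toward $(318.0^\circ,48.3^\circ)$, the components are $(182,124,-65)$~km/s. The two lower bounds become $1.66\times10^4$~km$^2$/s$^2$ and 64~km/s, and the limits are listed in Table~\ref{tab:bounds}. The test loses its power if the Sun moves slowly through $\Sigma$, or almost exactly along or across the direction of the star.

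\subsection{Ultracold atoms}

Those remaining frames are covered by free fall. In a gravitational field $\mathbf g$, an atom has $\dot{\mathbf p}=m\mathbf g$ and velocity $\nabla{\cal E}$, so its acceleration is $mW\mathbf g$. That the GUP makes free fall depend on mass is known \cite{Tkachuk,Gao2}. What matters here is that the relevant velocity is the one in $\Sigma$. By Eq.~(\ref{W}), two isotopes on the same trajectory have the E\"otv\"os ratio
\begin{align}
\eta={}&3\alpha\,\Delta m\,u\,(1+\cos^2\vartheta)\nonumber\\
&-10\beta\,\Delta(m^2)\,u^2(1+2\cos^2\vartheta),
\end{align}
where $\vartheta$ is the angle between $\mathbf u$ and the vertical.

Asenbaum {\it et al.} \cite{Asenbaum} compared ultracold clouds of the bosons ${}^{85}$Rb and ${}^{87}$Rb. They found $\eta=(1.6\pm1.8\pm3.4)\times10^{-12}$, so $|\eta|<9.2\times10^{-12}$. We take this to be a uniform time average over their runs. Both angular factors are at least one, $\Delta m=1.997$~u and $\Delta(m^2)=343.2$~u$^2$. Hence
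\begin{align}
|\alpha_0|\langle u\rangle&<6.04\times10^{15}\ \text{m/s},\nonumber\\
|\beta_0|\langle u^2\rangle&<4.14\times10^{40}\ \text{m}^2/\text{s}^2 .
\end{align}
At any date, $u\ge339$~km/s in the CMB frame and $u\ge28.9$~km/s in the frame of the Sun.

There is also a lower bound valid in every inertial frame. A run of 480 shots at 15~s each lasts $\tau=7200$~s. The centripetal acceleration of the laboratory is $0.027$~m/s$^2$ and stays within about $15^\circ$ of a fixed direction during that time. The solar acceleration is at most $0.0062$~m/s$^2$. One component of $\mathbf u$ therefore grows at a rate above $b=0.019$~m/s$^2$. Whatever its initial value,
\begin{equation}
\langle u\rangle\ge b\tau/4,\qquad \langle u^2\rangle\ge b^2\tau^2/12 .
\end{equation}
This gives the row marked ``any'' in Table~\ref{tab:bounds}.

\subsection{Comparison and prospects}

\begin{table}[t]
\begin{tabular}{llcc}
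\hline\hline
System & Frame $\Sigma$ & $|\alpha_0|$ & $|\beta_0|$\\
\hline
Dipolar gas \cite{TB} & laboratory & $2.6\times10^{22}$ & $6.7\times10^{44}$\\
Rb recoil \cite{Gao} & laboratory & $2.4\times10^{14}$ & $5.2\times10^{38}$\\
\hline
Rb free fall & any & $1.8\times10^{14}$ & $2.7\times10^{37}$\\
Rb free fall & Sun & $2.1\times10^{11}$ & $5.0\times10^{31}$\\
Rb free fall & CMB & $1.8\times10^{10}$ & $3.7\times10^{29}$\\
Gyroscopes & Galaxy & $1.8\times10^{4}$ & $1.7\times10^{24}$\\
Gyroscopes & CMB & $2.5\times10^{4}$ & $1.8\times10^{24}$\\
\hline\hline
\end{tabular}
\caption{Upper bounds on the GUP parameters of atoms. The lower five rows are derived here. The recoil value of $\beta_0$ has been converted to the normalization of Eq.~(\ref{kin}).}
\label{tab:bounds}
\end{table}

Table~\ref{tab:bounds} collects the results. The gyroscope limits improve on Ref.~\cite{TB} by eighteen orders of magnitude in $\alpha_0$ and twenty in $\beta_0$. With the relation $\beta_0=\alpha_0^2$ used there, they give $\beta_0<6.3\times10^{8}$. Even the frame-independent limits improve on Ref.~\cite{TB} by eight and seven orders.

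The gyroscope limits also survive the usual suppression of the GUP in composite bodies. Suppose that an atom of mass number $A$ has parameters $\alpha/A$ and $\beta/A^2$ \cite{Tkachuk,Quesne}. Then $\kappa$ is the same for all atoms, and free-fall comparisons see nothing. The drift (\ref{prec}) remains, with $\bar m\to1$~u and $\overline{m^2}\to1$~u$^2$. In the CMB frame it gives $|\alpha_0|<6\times10^{5}$ and $|\beta_0|<10^{27}$, still below the hydrogen values. A deformation acting inside the nucleus is a separate question, for which nuclear clock comparisons \cite{Smiciklas} should be more sensitive.

Among dipolar Bose gases, polar molecules offer the best prospects, because their vibration carries a large, oriented momentum. The same feature has been proposed for Lorentz tests with hydrogen molecules \cite{Muller}. Take a diatomic molecule with reduced mass $\mu$, vibrational frequency $\nu_e$ and axis $\hat{\mathbf r}$. In its vibrational ground state $\langle\mathbf k\mathbf k\rangle\simeq\frac12\mu h\nu_e\hat{\mathbf r}\hat{\mathbf r}$, and Eq.~(\ref{Ek}) adds the energy
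\begin{equation}
\tfrac14\kappa_{\rm m}h\nu_e(\hat{\mathbf r}\cdot\uh)^2,\quad
\kappa_{\rm m}=-6\alpha\mu u+20\beta m_1m_2u^2 .
\end{equation}
In the rotational states $N=1$, $M=\pm1$, the mean of $(\hat{\mathbf r}\cdot\uh)^2$ is $\frac13-\frac2{15}P_2(\cos\psi)$, where $\psi$ now refers to the quantization axis. The transition from $N=0$ is thus shifted by $-\kappa_{\rm m}\nu_eP_2(\cos\psi)/30$.

For ${}^{87}$Rb${}^{133}$Cs, with $\nu_e=1.5$~THz, the linear term in the CMB frame is $1.5\times10^{-9}\alpha_0P_2(\cos\psi)$~Hz. A resolution of about 0.05~Hz has been reached on this line \cite{Ruttley}. A sidereal scan at that level would probe $\alpha_0$ of a few times $10^{7}$. This is a forecast, not a bound.

\section{Conclusions}\label{concl}

In a moving laboratory the LQGUP acts on atoms mainly as an anisotropic mass. We obtained the resulting corrections to a dipolar condensate in closed form and showed that the DDI makes them depend on orientation. The accompanying torque, compared with GP-B data, gives $|\alpha_0|<2.5\times10^{4}$ and $|\beta_0|<1.8\times10^{24}$ in the CMB frame. To our knowledge these are the strongest limits on a GUP carried by atoms.

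The best limits come from gyroscopes, not from the gas, and they depend on the choice of frame. Only the weaker rubidium limits are free of that choice. Neither reaches $\alpha_0\sim1$. They also do not apply to models that keep a deformed relativity principle by modifying the interactions \cite{Bosso2}.

Within the model (\ref{ham}) and the CMB frame, Eq.~(\ref{main}) restricts the mass anisotropy of erbium to about $10^{-14}$. QG corrections to its condensed and superfluid fractions are then far too small to observe. Further tests with dipolar gases should look for sidereal shifts of molecular rotational lines.

\begin{thebibliography}{99}
\bibitem{Kempf} A. Kempf, G. Mangano, and R. B. Mann, Phys. Rev. D {\bf 52}, 1108 (1995).
\bibitem{DV} S. Das and E. C. Vagenas, Phys. Rev. Lett. {\bf 101}, 221301 (2008).
\bibitem{Ali} A. F. Ali, S. Das, and E. C. Vagenas, Phys. Lett. B {\bf 678}, 497 (2009).
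\bibitem{Ali2} A. F. Ali, S. Das, and E. C. Vagenas, Phys. Rev. D {\bf 84}, 044013 (2011).
\bibitem{Das} S. Das and M. Fridman, Phys. Rev. D {\bf 104}, 026014 (2021).
\bibitem{Boudj} A. Boudjem\^aa, Eur. Phys. J. Plus {\bf 137}, 256 (2022).
\bibitem{TB} A. Tahar Taiba and A. Boudjem\^aa, arXiv:2501.19044.
\bibitem{TB2} A. Tahar Taiba and A. Boudjem\^aa, arXiv:2610.37930.
\bibitem{Gao} D. Gao and M. Zhan, Phys. Rev. A {\bf 94}, 013607 (2016).
\bibitem{Gomes} A. H. Gomes, Class. Quantum Grav. {\bf 39}, 225017 (2022).
\bibitem{Bushev} P. A. Bushev {\it et al.}, Phys. Rev. D {\bf 100}, 066020 (2019).
\bibitem{Bosso} P. Bosso, G. G. Luciano, L. Petruzziello, and F. Wagner, Class. Quantum Grav. {\bf 40}, 195014 (2023).
\bibitem{Bosso2} P. Bosso, G. Fabiano, D. Frattulillo, and F. Wagner, Phys. Rev. D {\bf 109}, 046016 (2024).
\bibitem{Sudarsky} D. Sudarsky, L. Urrutia, and H. Vucetich, Phys. Rev. Lett. {\bf 89}, 231301 (2002).
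\bibitem{Myers} R. C. Myers and M. Pospelov, Phys. Rev. Lett. {\bf 90}, 211601 (2003).
\bibitem{Nordtvedt} K. Nordtvedt, Astrophys. J. {\bf 320}, 871 (1987).
\bibitem{Altschul} B. Altschul, Phys. Rev. D {\bf 75}, 023001 (2007).
\bibitem{GPB} C. W. F. Everitt {\it et al.}, Phys. Rev. Lett. {\bf 106}, 221101 (2011).
\bibitem{Bailey} Q. G. Bailey, R. D. Everett, and J. M. Overduin, Phys. Rev. D {\bf 88}, 102001 (2013).
\bibitem{TN} F. T. Trouton and H. R. Noble, Phil. Trans. R. Soc. A {\bf 202}, 165 (1903).
\bibitem{Lima} A. R. P. Lima and A. Pelster, Phys. Rev. A {\bf 86}, 063609 (2012).
\bibitem{PS} L. Pitaevskii and S. Stringari, {\it Bose-Einstein Condensation and Superfluidity} (Oxford University Press, 2016).
\bibitem{Ghabour} M. Ghabour and A. Pelster, Phys. Rev. A {\bf 90}, 063636 (2014).
\bibitem{Ni} W.-T. Ni, Phys. Rev. Lett. {\bf 107}, 051103 (2011).
\bibitem{Planck} Planck Collaboration, Astron. Astrophys. {\bf 641}, A1 (2020).
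\bibitem{Tkachuk} V. M. Tkachuk, Phys. Rev. A {\bf 86}, 062112 (2012).
\bibitem{Gao2} D. Gao, J. Wang, and M. Zhan, Phys. Rev. A {\bf 95}, 042106 (2017).
\bibitem{Asenbaum} P. Asenbaum, C. Overstreet, M. Kim, J. Curti, and M. A. Kasevich, Phys. Rev. Lett. {\bf 125}, 191101 (2020).
\bibitem{Quesne} C. Quesne and V. M. Tkachuk, Phys. Rev. A {\bf 81}, 012106 (2010).
\bibitem{Smiciklas} M. Smiciklas {\it et al.}, Phys. Rev. Lett. {\bf 107}, 171604 (2011).
\bibitem{Muller} H. M\"uller, S. Herrmann, A. Saenz, A. Peters, and C. L\"ammerzahl, Phys. Rev. D {\bf 70}, 076004 (2004).
\bibitem{Ruttley} D. K. Ruttley, T. R. Hepworth, A. Guttridge, and S. L. Cornish, Nature {\bf 637}, 827 (2025).
\end{thebibliography}

\end{document}
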